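# Rotated odometers on Loch Ness monsters: a short proof, and no whiskers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruin and Lukina proved that every rotated odometer is the first return map of a linear flow on a finite-area translation surface with one wild singularity, one non-planar end and finitely many planar ends ("whiskers"). We give a short proof from first principles, valid for every non-horizontal direction. A variant removes the whiskers and applies to every countable interval exchange.

## 1. Introduction

Let $I=[0,1)$. The von Neumann–Kakutani map is
$$\mathfrak a(x)=x-1+3\cdot 2^{-n}\qquad\text{for } x\in[1-2^{1-n},\,1-2^{-n}),\ n\ge1 .$$
It reverses the order of consecutive intervals of lengths $1/2,1/4,\dots$. A *rotated odometer* is a map $F_\pi=\mathfrak a\circ R_\pi$, where $R_\pi$ permutes $q$ equal half-open subintervals of $I$ according to a permutation $\pi$.

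We use the terminology of [BL, R2]. A translation surface $L$ carries its path metric $d$. Its *singularities* are the points of $\overline L\setminus L$, where $\overline L$ is the metric completion. A singularity is a *cone point* if some punctured neighbourhood of it is a finite cyclic translation covering of a punctured Euclidean disc. It is *wild* if no punctured neighbourhood is such a covering, of finite or infinite degree. An end is *planar* if some neighbourhood of it embeds in the plane. A surface with a non-planar end has infinite genus.

**Theorem A.** *Let $R$ be any finite interval exchange of $I$, let $F=\mathfrak a\circ R$, and let $t\in\mathbb R$. There is a translation surface $L$, obtained from the unit square by removing countably many boundary points and gluing the sides by translations, such that:*

1. *$L$ has area $1$, exactly one non-planar end, and finitely many planar ends.*
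2. *$\overline L$ has exactly one wild singularity. Its other singularities are finitely many cone points.*
3. *The first return map to the bottom side of the flow in direction $(t,1)$ equals $F$ outside a countable set.*

After countably many orbits are discarded, item 3 makes the identity an isomorphism between the return map and $F$, with respect to Lebesgue measure. The case $R=R_\pi$ and $t=p/q$, with $p\ge q$ an integer, is therefore the main theorem of Bruin and Lukina [BL, Theorem 1.1].

Bruin and Lukina asked whether every rotated odometer can be realized on a Loch Ness monster, that is, on a surface of infinite genus with only one end. Their theorem answers this up to the planar ends, which they call whiskers. The whiskers can be avoided, and for a much larger class of maps.

A *countable interval exchange* is an injective map $F$ that is a translation on each of countably many disjoint open intervals $J_i$, where $\bigcup J_i$ and $\bigcup F(J_i)$ are subsets of $[0,1]$ with countable complement.

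**Theorem B.** *Let $F$ be any countable interval exchange and let $t\ge1$. There is a surface, glued from the unit square as in Theorem A, which satisfies item 3 and has exactly one singularity and exactly one end. The singularity is wild and the end is non-planar.*

Theorem B also implies [BL, Theorem 1.1].

### Previous work

The only earlier proof I know is that of [BL, §2], whose construction is used again in [BL2]. It first studies the square with its horizontal sides glued by $\mathfrak a$, using saddle connections for wildness and an infinite family of curves for the genus. It then unfolds the flow across $\lfloor p/q\rfloor+2$ squares, computes an auxiliary permutation, reglues the vertical sides, and transfers the topological conclusions to the new surface. The ends are identified by two propositions from Randecker's thesis [R1].

Lindsey and Treviño [LT] realize every ergodic aperiodic flow of finite entropy as a translation flow, in a statement that does not prescribe the ends or singularities. Randecker [R2] gives general conditions under which a wild singularity forces infinite genus. See [DHV] for background.

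### What is new

The proof of Theorem A, in §§2–3, is simpler in three ways.

- The whole dynamics goes into the horizontal gluing, so item 3 holds by construction. There is no unfolding, auxiliary permutation, second surface or restriction $p\ge q$.
- Two loops that cross once prove non-planarity, infinite genus and wildness together.
- The ends are found from the triangle inequality. The deepest result used is the Jordan curve theorem.

Theorem B is new to my knowledge. Its idea is to write $F=(FK^{-1})\circ K$, where $K$ is made of small copies of $\mathfrak a$. The two occurrences of $K$ cancel in the dynamics, but each of them merges singularities.

The suspension construction is classical. Lemma 1 is known (see [R1, §3.3]) and is proved here directly. The identification of alternate vertices in Lemma 2 is the standard argument for Chamanara's surface [C, R1], also used in [BL].

An independent appendix gives short proofs of the general structure results of [BL] on the dynamics of $F_\pi$.

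## 2. Two lemmas on glued squares

Let $S=[0,1]^2$, and let $V\subset\partial S$ be a countable closed set containing the corners. Call the points of $V$ *vertices* and the components of $\partial S\setminus V$ *edges*. Suppose the edges are matched in pairs, each consisting of two edges of equal length on opposite sides.

Gluing each pair by a translation turns $S\setminus V$ into a connected translation surface $L$ of area $1$. Indeed, every point of $L$ has a neighbourhood made of one disc or two half-discs of $S$, at positive distance from $V$.

Since $S$ is convex, the quotient map is $1$-Lipschitz. It therefore extends to a $1$-Lipschitz map
$$f:S\to\overline L .$$
The image of $f$ is compact and dense, so $\overline L=f(S)$ is compact. The neighbourhoods just described show that no vertex is mapped into $L$. Hence **the set of singularities is $f(V)$**.

For a singularity $\sigma$ and $r>0$, put $U(\sigma,r)=\{x\in L: d(x,\sigma)<r\}$.

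**Lemma 1.** *Each $U(\sigma,r)$ is connected. If $f(V)$ is finite, then the ends of $L$ correspond bijectively to the singularities, and the sets $U(\sigma,r)$ form a neighbourhood base of the end corresponding to $\sigma$.*

*Proof.* Given $x,y\in U(\sigma,r)$, choose $z\in L$ so close to $\sigma$ that $d(x,z)$ and $d(y,z)$ are both less than $r-d(z,\sigma)$. Paths from $z$ to $x$ and to $y$ of length less than $r-d(z,\sigma)$ stay in $U(\sigma,r)$. This proves connectedness.

Suppose $f(V)$ is finite. The sets $L_r=L\setminus\bigcup_\sigma U(\sigma,r)$ are closed in $\overline L$, hence compact, and every compact subset of $L$ lies in one of them. For small $r$ the sets $U(\sigma,r)$ are disjoint, so they are the components of $L\setminus L_r$. The second assertion follows from the definition of an end. ∎

A *reversal* is a part of the gluing that looks like $\mathfrak a$. Precisely, it consists of two closed segments of the same length $\ell$ on opposite sides of $S$. Each is cut into consecutive edges of lengths $\ell/2,\ell/4,\dots$, the two sequences run in opposite directions, and edges of equal length are glued.

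**Lemma 2.** *All vertices on the two segments of a reversal have the same image $\sigma$ under $f$. No $U(\sigma,r)$ embeds in the plane, and $\sigma$ is wild.*

*Proof.* List the vertices of the two segments as $u_0,u_1,\dots\to u_\infty$ and $v_0,v_1,\dots\to v_\infty$. The gluing of the $n$-th edges matches $u_{n-1}$ with $v_n$ and $u_n$ with $v_{n-1}$. Thus
$$f(u_{n-1})=f(v_n)=f(u_{n+1})\qquad(n\ge1).$$
By continuity, every $f(u_n)$ equals $\sigma:=f(u_\infty)$. Then so do every $f(v_n)=f(u_{n+1})$ and their limit $f(v_\infty)$.

Join the midpoints of the $n$-th and $(n+1)$-st edges by a tent inside $S$ with slopes $\pm1$. Do this on each of the two segments. The tents have height less than $1/2$, so together they form a simple closed curve $\gamma_n$ in $L$.

The curves $\gamma_n$ and $\gamma_{n+1}$ meet only at the midpoint of the $(n+1)$-st edge. Since the edges occur in opposite orders on the two segments, $\gamma_n$ passes straight through this point along one diagonal, and $\gamma_{n+1}$ passes along the other. So the curves cross exactly once, which is impossible in the plane by the Jordan curve theorem.

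The tents shrink to $u_\infty$ and $v_\infty$, so every $U(\sigma,r)$ contains $\gamma_n\cup\gamma_{n+1}$ for large $n$. Hence it does not embed in the plane. A cyclic covering of a punctured disc is homeomorphic to an annulus or a disc, and does embed in the plane. So $\sigma$ is wild. ∎

## 3. Proof of Theorem A

Let $\rho(x)=x+t \bmod 1$. Then $T=R\circ\rho^{-1}$ is a finite interval exchange. Glue
$$(1,y)\sim(0,y),\qquad (x,1)\sim(\mathfrak aTx,\,0).$$
The trajectory from $(x,0)$ in direction $(t,1)$ reaches the top at $(\rho x,1)$, which is glued to $(\mathfrak aT\rho x,0)=(Fx,0)$. Only countably many trajectories meet a vertex. This proves item 3.

Choose $k$ so large that $T^{-1}$ is a translation on $[1-2^{-k},1)$. The map $\mathfrak a$ sends this interval into $[0,2^{-k})$ by a rescaled copy of itself, and it has only $k$ other pieces. So the gluing consists of **one reversal and finitely many other pairs of edges**. We take $V$ to be the complement of all these edges in $\partial S$.

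By Lemma 2, all but finitely many vertices map to one wild singularity $\sigma$, so $f(V)$ is finite. By Lemma 1 the ends correspond to the singularities, and by Lemma 2 the end at $\sigma$ is non-planar.

Let $\tau\ne\sigma$ be another singularity. Its preimage consists of finitely many isolated points of $V$, so we are in the usual situation of a finite polygon. The sectors of small radius $r$ around these points are glued to one another along their bounding radii. They close up into punctured Euclidean cones, whose angles are multiples of $2\pi$ because the gluings are translations.

A path starting at radius $\delta$ needs length at least $r-\delta$ to leave its cone, so the union of the cones is exactly $U(\tau,r)$. This set is connected, so there is only one cone. Thus $\tau$ is a cone point and its end is planar. This proves items 1 and 2. ∎

*Remark.* The surface built in [BL] also consists of one reversal and finitely many other pairs of edges. The argument therefore proves items 1 and 2 for that surface too.

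## 4. Proof of Theorem B

Keep $\rho(x)=x+t\bmod1$. After splitting at most one $J_i$, we may assume that $\rho$ is a translation on each $J_i$. Let $K$ act on each $J_i=(c,c+\ell)$ as a rescaled copy of $\mathfrak a$:
$$K(c+\ell z)=c+\ell\,\mathfrak a(z).$$
For $x$ in the open intervals of continuity of these copies, glue
$$\Big(1,\frac{1-x}{t}\Big)\sim\Big(0,\frac{1-Kx}{t}\Big),\qquad (\rho Kx,\,1)\sim(Fx,\,0).$$
Also glue $(1,y)\sim(0,y)$ for $1/t<y<1$. The unglued boundary points form a countable closed set $V$.

**The return map.** The trajectory from $(x,0)$ meets the right side at height $(1-x)/t$. It re-enters at height $(1-Kx)/t$, exactly where the trajectory from $(Kx,0)$ would re-enter on the ordinary cylinder. All its later crossings of the vertical sides, until it reaches the top, lie above height $1/t$. There the gluing is that of the ordinary cylinder. So the trajectory arrives at $(\rho Kx,1)\sim(Fx,0)$, which proves item 3.

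**There is one singularity.** Each $J_i$ contributes one horizontal and one vertical reversal. All vertices lie on four segments: the top, the bottom, $\{0\}\times[0,1/t]$ and $\{1\}\times[0,1/t]$. Let $Z$ be one of these.

Up to a countable set, $Z$ is tiled by segments of reversals. By Lemma 2, $f$ takes the same value at the two ends of each tile. Let $a,b\in Z$ be points not interior to any tile. In moving from $a$ to $b$ we may skip any finite collection of the tiles between them. Since $f$ is $1$-Lipschitz,
$$d(f(a),f(b))\le |a-b|-(\text{total length skipped}).$$
The right side can be made arbitrarily small, so $f(a)=f(b)$. Applying Lemma 2 inside each tile, we see that $f$ is constant on $V\cap Z$.

The two vertical segments share corners with the bottom, and any horizontal reversal ties the top to the bottom. So $f(V)$ is a single point. By Lemmas 1 and 2, it is wild, and $L$ has exactly one end, which is non-planar. ∎

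## Appendix. The dynamics of $F_\pi$

This appendix is not used above. It gives short proofs of the structure results corresponding to [BL, Theorems 1.2, 1.5, 1.6 and 5.10]. The renormalization is that of [BL], taken one halving at a time, and the passage from towers to diagrams is that of [HPS]. Direct counting replaces the results on invariant measures and entropy cited in [BL]. We do not treat their ergodicity criterion for Lebesgue measure or their spectral examples.

Write $F=F_\pi$. A *$k$-cell* is an interval $[\,j/(q2^k),(j+1)/(q2^k))\subset I$. Let $X$ be the Cantor set of nested sequences of cells, one for each $k\ge0$. It consists of $I$ and a left copy of each right endpoint of a cell. We regard cells as clopen subsets of $X$. (The compactification in [BL] doubles only the orbits of discontinuities. Both add only countably many points to $I$.)

**Proposition C.** *The map $F$ extends to a homeomorphism of $X$, and the following hold.*

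- **(a)** *The periodic points form a union of cells. Their complement $Y$ contains $0$ and has a unique minimal subset, the closure $M$ of the forward orbit of $0$.*
- **(b)** *$(Y,F)$ is conjugate to the Vershik map of an eventually periodic ordered Bratteli diagram, with at most $q$ vertices per level and unique minimal and maximal paths.*
- **(c)** *$Y$ carries at most $q$ ergodic invariant probability measures, and $M$ carries exactly one.*
- **(d)** *$(X,F)$ has zero topological entropy.*

*Proof.* Put $B_k=[0,2^{-k})$ and $H_k=R_\pi^{-1}[1-2^{-k},1)$. Each is a union of $q$ of the $k$-cells. By the formula for $\mathfrak a$,

> $(*)$ $F$ translates the $k$-cells outside $H_k$ bijectively onto the $k$-cells outside $B_k$.

In $X$, the sets $B_k$ shrink to $0$ and the sets $H_k$ shrink to a point $\omega\notin I$. So $(*)$ defines a homeomorphism $X\setminus\{\omega\}\to X\setminus\{0\}$. It extends to $X$ by $F\omega=0$, and then $F(H_k)=B_k$.

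By $(*)$, the $k$-cells split into cycles and $q$ chains, each chain leading from a cell of $B_k$ to a cell of $H_k$. Call the chains *$k$-towers* and their cells *floors*.

**(a)** Every point in a cycle of cells is periodic, because a translation that preserves a cell is the identity. Any other point lies in a $k$-tower for every $k$. Its forward orbit enters every $B_k$, so the closure of that orbit contains $0$. The point $0$ is not periodic, since $F(I)=(0,1)$. Hence these other points are not periodic, and they form $Y$. Every nonempty closed invariant subset of $Y$ contains $0$, and therefore contains $M$.

**(b)** A $(k+1)$-tower starts in $B_k$ and ends in $H_k$, so it passes through a succession of whole $k$-towers. Take as vertices of level $k$ the $k$-towers that meet $Y$. Draw one edge for each passage, in order of occurrence, and join a root to each vertex of level $0$.

By induction, the ordered paths from the root to a tower correspond to its floors from bottom to top. Extending a path corresponds to passing to a subcell. So infinite paths correspond homeomorphically to nested sequences of floors, that is, to points of $Y$. Since $F$ moves one floor up, it is the Vershik map. The only minimal path is $0$ and the only maximal path is $\omega$.

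On $H_k$, the map $F$ translates the $q$ cells onto those of $B_k$ and then applies $\mathfrak a$ rescaled to $B_k$. So the first return map to $B_k$ is a rescaled rotated odometer $F_{\pi_k}$, for some permutation $\pi_k$ of $q$ symbols. This permutation determines $\pi_{k+1}$ and the part of the diagram between levels $k$ and $k+1$. There are finitely many permutations, so the diagram is eventually periodic.

**(c)** An invariant measure on $Y$ gives equal mass to all floors of a tower. Its values on the $k$-cells therefore depend linearly on $q$ numbers. Any $q+1$ distinct ergodic probability measures would be mutually singular, hence linearly independent. They would then be independent on the $k$-cells for large $k$, which is impossible.

Each $k$-cell of $B_k$ that meets $M$ contains a point of the forward orbit of $0$. By continuity, it contains the image of some $B_{k+m}$ under a power of the return map to $B_k$. As there are finitely many $\pi_k$, one $m$ works for all $k$ and all such cells. Thus, for every invariant probability measure $\mu$ on $M$ and every $k$-cell $C$ meeting $M$,
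$$\mu(B_{k+m})\le\mu(C)\le2^m\mu(B_{k+m}).$$
The upper bound holds because each of the $2^m$ cells of level $k+m$ in $C$ is a floor or misses $Y$.

If $n_k$ of the $k$-cells meet $M$, each of them therefore has mass between $2^{-m}/n_k$ and $2^m/n_k$. So any two invariant probability measures on $M$ satisfy $\mu\le4^m\nu$. They cannot be mutually singular, and there is exactly one ergodic measure.

**(d)** The least height $h_k$ of a $k$-tower tends to infinity, since $B_k$ shrinks to the non-periodic point $0$. An itinerary of length $n$ through the $k$-cells is determined by its first cell and at most $n/h_k+1$ choices of the next tower. So the partition into $k$-cells has entropy at most $(\log q)/h_k$. These entropies converge to the topological entropy of $F$, which is therefore zero. ∎
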